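\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Crit}{\mathcal{C}^*_\eta}
\newcommand{\Mins}{\mathcal{M}^\Omega_\eta}
\newcommand{\Circ}{\mathrm{Circ}_\eta}
\newcommand{\LL}{\mathcal{L}_\eta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\tfrac{\pi}{2}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Loj}{\L ojasiewicz}

\title[Dido's problem and the exterior isoperimetric problem]{Dido's problem and quantitative estimates for the relative isoperimetric problem outside convex bodies in the plane}
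\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the quantitative results of M\"ader-Baumdicker, Neumayer, Park and Rupflin on the isoperimetric problem outside a planar convex body: (1) rigidity and \Loj\ estimates for critical points, (2) exponential convergence of the gradient flow, and (3) quadratic stability of minimizers. Each curve is compared with the circular arc that has the same endpoints and the prescribed area. One application of Wirtinger's inequality then reduces the estimates to calculus for a function of two variables. The argument also removes the bound on the turning angle from (1) and the smallness of the area from (3).
\end{abstract}

\maketitle

\section{Introduction}

If a curve is almost critical, or almost minimizing, for a geometric energy, how close is it to a true critical point or minimizer? For the isoperimetric problem outside a planar convex body, sharp answers were found by M\"ader-Baumdicker, Neumayer, Park and Rupflin \cite{MNPR}. We show here that their estimates can be read off from Dido's problem, in which the endpoints of the curve are held fixed.

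Throughout, $\Omega\subset\R^2$ is a compact convex set with nonempty interior and $C^2$ boundary $\Sigma$, and $\Omega^c=\R^2\setminus\Omega$. For $\eta>0$ we consider
\begin{equation}\label{eq:problem}
I_\Omega(\eta)=\inf\{P(E;\Omega^c): E\subset\Omega^c,\ |E|=\eta\},
\end{equation}
where $P(E;\Omega^c)$ is the relative perimeter, and we write $\Mins$ for the family of minimizers.

The corresponding problem for curves is posed in the class $\B$ of oriented immersed $H^2$ curves that meet $\Omega$ exactly at their endpoints. Each $\g\in\B$ has a \emph{closing arc} $\sigma_\g$ along $\Sigma$, determined by the requirement that the loop $\g+\sigma_\g$ be contractible in $\R^2\setminus\operatorname{int}\Omega$. Let $A_\Sigma(\g)$ be the signed area of this loop, and let $\B_\eta=\{\g\in\B:|A_\Sigma(\g)|=\eta\}$. The critical points of the length $L$ in $\B_\eta$ form the set $\Crit$ of circular arcs in $\B_\eta$ that are orthogonal to $\Sigma$ at both ends. The failure of $\g$ to be critical is measured by
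\[
\e(\g)=\|\kappa-\bar\kappa\|_{L^2(ds_\g)}+|\alpha_1(\g)-\ph|+|\alpha_2(\g)-\ph|,
\]
where $\kappa$ is the curvature of $\g$, $\bar\kappa$ is its mean, and $\alpha_1(\g),\alpha_2(\g)\in[0,\pi]$ are the contact angles with $\Sigma$.

The circular arcs in $\B_\eta$ that are transversal to $\Sigma$ form a surface $\Circ$, on which the center $z$ of the arc is a local coordinate. Let $\LL(z)$ be the length in this coordinate. We work under the hypothesis of \cite{MNPR}.

\begin{assumption}\label{ass}
Either $\Sigma$ is a circle, or the Hessian of $\LL$ is nondegenerate at each critical point of $\LL$.
\end{assumption}

The first result is \cite[Theorem 1.2]{MNPR}, with the hypothesis on the total turning of $\g$ removed. In the norm of $C^1(ds_\g)$, both curves are parametrized with constant speed over $[0,L(\g)]$.

\begin{theorem}\label{thm:loj}
Let $\eta,\bar L>0$ and suppose that Assumption~\ref{ass} holds. There are constants $C_0,C_1$, depending only on $\Sigma,\eta,\bar L$, such that for every $\g\in\B_\eta$ with $L(\g)\le\bar L$ there is $c^*\in\Crit$ with
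\begin{equation}\label{eq:loj}
\|\g-c^*\|_{C^1(ds_\g)}\le C_0\,\e(\g)\qquad\text{and}\qquad |L(\g)-L(c^*)|\le C_1\,\e(\g)^2 .
\end{equation}
\end{theorem}

Following \L ojasiewicz and Simon \cite{Simon}, the second estimate controls the gradient flow of the length in $\B_\eta$. This is the free boundary flow introduced in \cite{MB15},
\begin{equation}\label{eq:flow}
\partial_t\g_t=(\kappa-\bar\kappa)\nu,\qquad\text{with endpoints on $\Sigma$ and}\quad \alpha_1(\g_t)=\alpha_2(\g_t)=\ph ,
\end{equation}
where $\nu$ is the unit normal. A tilde denotes the constant speed parametrization on $[0,1]$.

\begin{theorem}\label{thm:flow}
Suppose that Assumption~\ref{ass} holds. Let $\g_t\in\B_\eta$, $t\in[0,\infty)$, be a classical solution of \eqref{eq:flow} with $L(\g_0)\le\bar L$ and $|\int_{\g_t}\kappa\,ds|\le\bar\phi$. Then $\tilde\g_t$ converges to a single arc $c^*\in\Crit$, and
\begin{equation}\label{eq:displacement}
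\int_0^\infty\|\partial_t\g_t\|_{L^2(ds_{\g_t})}\,dt+\int_0^\infty\|\partial_t\tilde\g_t\|_{L^2([0,1])}\,dt\le C\,\big(L(\g_0)-L(c^*)\big)^{1/2}
\end{equation}
with $C=C(\Sigma,\eta,\bar L,\bar\phi)$. Moreover, there are $C_k,c_k>0$, which may depend on the solution, such that
\begin{equation}\label{eq:exp}
\|\tilde\g_t-\tilde c^*\|_{C^k([0,1])}\le C_ke^{-c_kt}\qquad\text{for }t\ge1 .
\end{equation}
This holds for $k=0$ and for every $k$ with $\sup_{t\ge1}\|\tilde\g_t\|_{C^{k+1}}<\infty$. In particular it holds for all $k$ if $\Sigma$ is smooth.
\end{theorem}

This is \cite[Theorem 1.3]{MNPR}, with one qualification. There, \eqref{eq:exp} is stated for all $k$ with $\Sigma$ of class $C^2$, and is deduced from the derivative bounds of \cite{MB15,MB18}. We use the same bounds. They are formulated for smooth $\Sigma$, and we do not claim them for $C^2$ boundaries; see Remark~\ref{rem:smooth}.

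The last result is \cite[Theorem 1.4]{MNPR}, now for every area. In \cite{MNPR} it is proved when $\eta\,(\max\kappa_\Sigma)^2$ is below a small universal constant. As there, $\partial E$ denotes the closure of the reduced boundary.

\begin{theorem}\label{thm:stab}
Let $\eta>0$ and suppose that Assumption~\ref{ass} holds. There is a computable constant $c=c(\Sigma,\eta)>0$ such that every set of finite perimeter $E\subset\Omega^c$ with $|E|=\eta$ satisfies
\begin{equation}\label{eq:stabL1}
P(E;\Omega^c)-I_\Omega(\eta)\ge c\inf_{E_*\in\Mins}|E\sd E_*|^2 .
\end{equation}
If $\partial E\setminus\Omega$ is a simple rectifiable curve with endpoints on $\Sigma$,\footnote{This is the sense in which the hypothesis that $\partial E\setminus\Omega$ be a rectifiable curve is used in \cite{MNPR}. A disc far from $\Omega$ shows that \eqref{eq:stabH} fails if the curve is not tied to $\Omega$.} then also
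\begin{equation}\label{eq:stabH}
P(E;\Omega^c)^2-I_\Omega(\eta)^2\ge c\inf_{E_*\in\Mins}d_H(\partial E,\partial E_*)^2 .
\end{equation}
\end{theorem}

We now outline the proofs. For a pair $x$ of points of $\Sigma$, let $c_x$ be the circular arc that joins them and encloses signed area $\eta$, and let $F(x)$ be its length. We allow $c_x$ to pass through $\Omega$, so that it exists for every pair. If $\g$ has the same endpoints and area, and $2\theta<2\pi$ is the turning angle of $c_x$, then Wirtinger's inequality gives
\[
\Big(1-\frac\theta\pi\Big)\|\g'-c_x'\|_{L^2}^2\le L(\g)^2-F(x)^2\le2\|\g'-c_x'\|_{L^2}^2 .
\]
The upper bound is used for Theorem~\ref{thm:loj} and the lower bound for Theorem~\ref{thm:stab}. What remains is the function $F$. It is $\LL$ in other coordinates, and its gradient consists of the cosines of the contact angles. A version of the lower bound that allows an error in the area also handles sets with several boundary curves.

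In \cite{MNPR}, the proof of Theorem~\ref{thm:loj} passes through the embeddedness of almost critical curves, a computation of the Hessian of $\LL$, and a modified support curve. Stability is then obtained by decomposing a set, convexifying and smoothing it, and running \eqref{eq:flow}, whose long-time existence is what requires small area. None of these steps occurs below, and we use no lemma of \cite{MNPR}. The existence and regularity theory for \eqref{eq:problem} is not needed either.

The idea of reducing to a two-dimensional family of arcs is due to \cite{MNPR}. So is the first step of Section~\ref{sec:reduction}, where the curvature is integrated twice; for closed curves it appears in \cite{JMPS}. Lemma~\ref{lem:dido} is the fixed-endpoint form of Hurwitz's proof of the isoperimetric inequality \cite{Hurwitz}, which Fuglede \cite{Fuglede} used to prove estimates of Bonnesen type \cite{Bonnesen}. Replacing boundary curves by solutions of Dido's problem is a classical device, used for instance in \cite{BCH}. For sharp stability in Euclidean space of any dimension, see \cite{FMP,FiMP,CL} and the recent calibration argument \cite{HL}.

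\section{Preliminaries}

\subsection{Curves and enclosed area}
We identify $\R^2$ with $\mathbb C$, and write $u\cdot v=\operatorname{Re}(\bar uv)$ and $u\wedge v=\operatorname{Im}(\bar uv)$. Let $\sigma:\R\to\Sigma$ be the counterclockwise arclength parametrization, let $\ell$ be its period, and put $\rho=1/\max\kappa_\Sigma$. By Blaschke's rolling theorem \cite{Blaschke}, $\Omega$ contains the disc of radius $\rho$ centered at $\sigma(a)+i\rho\sigma'(a)$, for every $a$. We call it the \emph{inner disc} at $\sigma(a)$.

Unless stated otherwise, curves have constant speed on $[0,1]$. If $\g\in\B$ runs from $\sigma(a)$ to $\sigma(b)$, its contact angles are given by
\[
\g'(0)=L(\g)\,e^{-i\alpha_1(\g)}\sigma'(a),\qquad \g'(1)=L(\g)\,e^{i\alpha_2(\g)}\sigma'(b).
\]
Reversing $\g$ changes the signs of $A_\Sigma(\g)$ and $\int\kappa\,ds$, and preserves $\e(\g)$. The nearest point projection onto $\Omega$ is $1$-Lipschitz, so $L(\sigma_\g)\le L(\g)$. The isoperimetric inequality for the loop $\g+\sigma_\g$ therefore gives
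\begin{equation}\label{eq:Llower}
L(\g)\ge\sqrt{\pi\eta}\qquad\text{for }\g\in\B_\eta .
\end{equation}

The signed area between a Lipschitz curve $\g$ and its chord is
\[
S(\g)=\frac12\int_0^1(\g-\g(0))\wedge\g'\,dp .
\]
Pairs of endpoints are described by the strip $U=\{(a,b):a<b<a+\ell\}$. For $x=(a,b)\in U$, let $G(x)\in[0,|\Omega|]$ be the area of the cap between $\sigma|_{[a,b]}$ and its chord. If the closing arc of $\g$ is $\sigma|_{[a,b]}$ reversed, then $A_\Sigma(\g)=S(\g)-G(x)$.

Now let $\g$ be a simple rectifiable curve that is either closed and contained in $\Omega^c$, or contained in $\Omega^c$ except for its endpoints, which lie on $\Sigma$. By the Jordan curve theorem, $\Omega^c\setminus\g$ has two components. We denote the bounded one by $E_\g$. If $\g$ has distinct endpoints, we orient it so that $E_\g$ lies on its left. It then runs from $\sigma(a)$ to $\sigma(b)$ for some $x=(a,b)\in U$, and by Green's formula
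\begin{equation}\label{eq:green}
\partial E_\g=\g\cup\sigma([a,b]),\qquad |E_\g|=S(\g)-G(x).
\end{equation}

\subsection{Dido's problem}
A counterclockwise circular arc of radius $r$ and turning angle $2\theta\in(0,2\pi)$ has chord length, area and length
\[
d=2r\sin\theta,\qquad S=r^2(\theta-\sin\theta\cos\theta),\qquad L=2r\theta .
\]
The ratio $d/\sqrt S$ depends only on $\theta$, and decreases from $\infty$ to $0$ on $(0,\pi]$. Its derivative is $2(\theta\cos\theta-\sin\theta)(\theta-\sin\theta\cos\theta)^{-3/2}$, which is bounded away from zero. Hence there is exactly one such arc with given distinct endpoints and given $S>0$, and
\begin{equation}\label{eq:Theta}
\theta=\Theta\big(d/\sqrt S\big)\qquad\text{for a smooth Lipschitz function }\Theta:[0,\infty)\to(0,\pi].
\end{equation}
Regarding $L$ as a function of $(d,S)$ and differentiating the three formulas above, we find
\begin{equation}\label{eq:dL}
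\partial_dL=\cos\theta,\qquad \partial_SL=\frac1r=\frac{2\sin\theta}{d}.
\end{equation}
In particular, for fixed $S$ the shortest arc is the semicircle. The function $h(\theta):=L^2/S=4\theta^2/(\theta-\sin\theta\cos\theta)$ thus satisfies $h\ge2\pi$, and $h(\pi)=4\pi$.

\begin{lemma}\label{lem:dido}
Let $c$ be a counterclockwise circular arc with turning angle $2\theta\in(0,2\pi)$, and let $\g$ be a rectifiable curve with the same initial and final points. Then
\begin{equation}\label{eq:dido}
\Big(1-\frac\theta\pi\Big)\|\g'-c'\|_{L^2}^2\le L(\g)^2-L(c)^2-4\theta\big(S(\g)-S(c)\big)\le2\|\g'-c'\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=\g-c$ vanishes at $0$ and $1$, and $c''=2i\theta c'$. Since both curves have constant speed, integration by parts gives
\[
L(\g)^2-L(c)^2=\int_0^1|w'|^2+4\theta\int_0^1w\wedge c',\qquad S(\g)-S(c)=S(w)+\int_0^1w\wedge c' .
\]
So the middle term of \eqref{eq:dido} equals $\int_0^1|w'|^2-4\theta S(w)$. Writing $w=\sum w_ne^{2\pi inp}$, we have
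\[
|S(w)|=\pi\Big|\sum n|w_n|^2\Big|\le\pi\sum n^2|w_n|^2=\frac1{4\pi}\int_0^1|w'|^2 .\qedhere
\]
\end{proof}

Choosing $c$ with $S(c)=S(\g)$ and using $h\ge2\pi$, we recover Dido's inequality $L(\g)^2\ge2\pi S(\g)$. By \eqref{eq:green}, or by the isoperimetric inequality when $\g$ is a loop, the simple curves considered above satisfy
\begin{equation}\label{eq:halfplane}
L(\g)^2\ge2\pi|E_\g| .
\end{equation}

\subsection{The reduced length}
For $x=(a,b)\in U$ write $\sigma(b)-\sigma(a)=de^{i\chi}$ with $d>0$. By convexity there are $\beta_1,\beta_2\in[0,\pi]$ with
\[
\sigma'(a)=e^{i(\chi-\beta_1)},\qquad\sigma'(b)=e^{i(\chi+\beta_2)} .
\]
Direct differentiation gives
\begin{equation}\label{eq:derivs}
\nabla d=(-\cos\beta_1,\cos\beta_2),\qquad \nabla G=\frac d2(-\sin\beta_1,\sin\beta_2),\qquad\nabla\chi=\frac1d(\sin\beta_1,\sin\beta_2).
\end{equation}
The inner discs at $\sigma(a)$ and $\sigma(b)$ cut from the chord segments of length $2\rho\sin\beta_1$ and $2\rho\sin\beta_2$. Hence $\sin\beta_j\le d/(2\rho)$, and the $C^1$ functions $\beta_1,\beta_2$ are Lipschitz on $U$.

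A counterclockwise arc from $\sigma(a)$ to $\sigma(b)$ with turning angle $2\vartheta$ has unit tangents $e^{i(\chi\mp\vartheta)}$ at its ends. Its signed contact angles are therefore $\vartheta-\beta_1$ and $\vartheta-\beta_2$.

\begin{lemma}\label{lem:outside}
Let $c$ be such an arc. If $\beta_1+\beta_2<\vartheta<\pi$, then $c\in\B$, its closing arc is $\sigma|_{[a,b]}$ reversed, and $A_\Sigma(c)=S(c)-G(x)=|E_c|>0$.
\end{lemma}

\begin{proof}
The vector $c(p)-c(0)$ has direction $e^{i(\vartheta p-\vartheta+\beta_1)}\sigma'(a)$. So the tangent line of $\Sigma$ at $\sigma(a)$ strictly separates $c(p)$ from $\Omega$ when $0<p<1-\beta_1/\vartheta$. Symmetrically, the tangent line at $\sigma(b)$ does so when $\beta_2/\vartheta<p<1$. These intervals cover $(0,1)$, so $c\in\B$.

Both $c$ and $\sigma|_{[a,b]}$ lie in the closed half-plane to the right of the chord. As $\beta_1<\pi$, the inner disc at $\sigma(a)$ reaches across to the left. Hence the Jordan curve formed by $c$ and the reverse of $\sigma|_{[a,b]}$ does not wind around $\operatorname{int}\Omega$. It runs clockwise along $\Sigma$, so it is the positively oriented boundary of $E_c$.
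\end{proof}

For $x\in U$, let $c_x$ be the counterclockwise arc from $\sigma(a)$ to $\sigma(b)$ with $S(c_x)=\eta+G(x)$. We set
\[
F(x)=L(c_x),\qquad\theta(x)=\Theta\big(d/\sqrt{\eta+G}\big),\qquad\alpha_j(x)=\theta(x)-\beta_j(x)\in(-\pi,\pi).
\]
By \eqref{eq:dL} and \eqref{eq:derivs},
\begin{equation}\label{eq:gradF}
\nabla F=(-\cos\alpha_1,\ \cos\alpha_2).
\end{equation}
Thus $F$ is $C^2$, and $F,\theta,\alpha_j,\nabla F$ are Lipschitz on $U$. So is the map $x\mapsto c_x\in C^1([0,1])$, because
\[
c_x(p)=\sigma(a)+Fe^{-i\alpha_1}\sigma'(a)\int_0^pe^{2i\theta t}\,dt .
\]
All of these extend continuously to $\overline U$, and are invariant under translation by $(\ell,\ell)$. Modulo this translation $\overline U$ is compact. On $\partial U$ we have $d=0$ and $\theta=\pi$, so
\begin{equation}\label{eq:boundary}
\alpha_j=\pi,\ \ F=2\sqrt{\pi\eta}\quad\text{if }b=a,\qquad\qquad\alpha_j=0,\ \ F=2\sqrt{\pi(\eta+|\Omega|)}\quad\text{if }b=a+\ell .
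\end{equation}
Finally, we define
\[
Z=\{x\in U:\alpha_1(x)=\alpha_2(x)=\ph\},\qquad m=\min_{\overline U}F,\qquad Z_{\min}=\{x\in\overline U:F(x)=m\}.
\]
For $x\in Z$ we have $\beta_1+\beta_2=2\theta-\pi<\theta$. By Lemma~\ref{lem:outside}, $c_x\in\Crit$ and $|E_{c_x}|=\eta$.

\section{Proof of Theorem~\ref{thm:loj}}

We first show that an almost critical curve is close to the arc $c_x$ with the same endpoints. We then use Assumption~\ref{ass} to show that $x$ is close to $Z$.

\subsection{Reduction to circular arcs}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
There are $\e_0,C>0$, depending only on $\Sigma,\eta,\bar L$, with the following property. Let $\g\in\B_\eta$ satisfy $L(\g)\le\bar L$ and $\e(\g)\le\e_0$. After reversing $\g$ if necessary, there is $x\in U$ such that $\g$ and $c_x$ have the same initial and final points, $S(\g)=S(c_x)$, and
\[
\|\g-c_x\|_{C^1([0,1])}+|\alpha_1(x)-\ph|+|\alpha_2(x)-\ph|\le C\e(\g).
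\]
\end{proposition}

\begin{proof}
Write $L=L(\g)$ and $\e=\e(\g)$. Orient $\g$ so that $\phi=\int\kappa\,ds\ge0$, and choose coordinates with $\g(0)=\sigma(a)=0$ and $\sigma'(a)=1$. Constants in $O(\e)$ depend only on $\Sigma,\eta,\bar L$, and we decrease $\e_0$ finitely many times. Recall that $\sqrt{\pi\eta}\le L\le\bar L$.

\emph{Step 1: $\g$ is close to an arc that turns by less than $2\pi$.}
By the Cauchy--Schwarz inequality, the tangent angle of $\g$ at $p$ differs from $-\ph+\phi p$ by at most $\e'=(1+\sqrt{\bar L})\e$. So the curve $c_0(p)=-iL\int_0^pe^{i\phi t}dt$ satisfies
\begin{equation}\label{eq:c0}
|\g'(p)-c_0'(p)|\le L\e',\qquad|\g(p)-c_0(p)|\le Lp\,\e' .
\end{equation}
Let $\mu=\min\{1,\rho/\bar L\}$. We claim that $\phi<2\pi-\mu$. If not, put $r=L/\phi\le\bar L/\pi$ and $p=(2\pi-\mu)/\phi\le1$. Then $c_0(p)=r(1-e^{-i\mu})$ and $r\tan(\mu/2)\le r\mu\le\rho/2$, so
\[
|c_0(p)-i\rho|^2=\rho^2-2r\sin\mu\,\big(\rho-r\tan\tfrac\mu2\big)\le\big(\rho-\tfrac12r\sin\mu\big)^2 .
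\]
On the other hand $|\g(p)-i\rho|\ge\rho$, since $\g$ avoids the interior of the inner disc. Now \eqref{eq:c0} gives $\frac12r\sin\mu\le2\pi r\e'$, which is false for small $\e_0$.

\emph{Step 2: matching the endpoints.}
By Step 1, $|c_0(1)|=L\sin(\phi/2)/(\phi/2)$ is bounded below, so $\lambda:=\g(1)/c_0(1)=1+O(\e)$. In particular $\g(1)\neq0$, and $\g(1)=\sigma(b)$ for some $x=(a,b)\in U$. The arc $c_1=\lambda c_0$ has the same endpoints and turning angle as $\g$, and $\|\g-c_1\|_{C^1}=O(\e)$. Comparing the tangents of $\g$ and $c_1$ at the endpoints, and noting that $\frac\phi2-\beta_j\in[-\pi,\pi)$, we get
\begin{equation}\label{eq:angles}
\tfrac\phi2-\beta_j=\ph+O(\e),\qquad j=1,2 .
\end{equation}
Hence $\beta_1+\beta_2=\phi-\pi+O(\e)<\phi/2$, and Lemma~\ref{lem:outside} applies to $c_1$.

The linear homotopy from $\g$ to $c_1$ fixes the endpoints and avoids the point $i\rho\in\operatorname{int}\Omega$. So the two curves have the same closing arc, and
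\[
A_\Sigma(\g)=S(\g)-G(x)=A_\Sigma(c_1)+O(\e).
\]
Since $A_\Sigma(c_1)>0$ and $|A_\Sigma(\g)|=\eta$, we must have $A_\Sigma(\g)=\eta$. This says that $S(\g)=S(c_x)$.

\emph{Step 3: matching the area.}
The arcs $c_1$ and $c_x$ have the same chord, and $S(c_1)=S(c_x)+O(\e)$ with $S(c_x)\ge\eta$. By \eqref{eq:Theta}, $\phi/2=\theta(x)+O(\e)$. Then \eqref{eq:angles} gives $\alpha_j(x)=\ph+O(\e)$. Both arcs have the form $\sigma(b)(e^{2i\vartheta p}-1)/(e^{2i\vartheta}-1)$, with $\vartheta=\phi/2$ and $\vartheta=\theta(x)$ respectively. These two values lie in $[\frac\pi4,\pi-\frac\mu4]$, so $\|c_1-c_x\|_{C^1}=O(\e)$.
\end{proof}

\subsection{Critical points of the reduced length}

\begin{lemma}\label{lem:min}
We have $m<2\sqrt{\pi\eta}$ and $Z_{\min}\subset Z$. In particular, $Z$ is not empty.
\end{lemma}

\begin{proof}
By \eqref{eq:gradF} and \eqref{eq:boundary}, $\partial_bF=-1$ on the line $b=a$. Hence $m<2\sqrt{\pi\eta}$ and $Z_{\min}\subset U$. At a point $(a,b)\in Z_{\min}$, \eqref{eq:gradF} gives $\alpha_j=\pm\ph$. As $\alpha_j>-\beta_j$, it suffices to show that $\beta_j\le\ph$, and by symmetry we may take $j=2$.

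Suppose that $\beta_2>\ph$, so that $\partial_bd<0$. Since $d(a,a)=0$, there is $b'\in(a,b)$ with $d(a,b')=d(a,b)$. By \eqref{eq:derivs}, $G(a,\cdot)$ is nondecreasing, and its derivative is positive at a critical point of $d(a,\cdot)$ in $(b',b)$. So $G(a,b')<G(a,b)$. Then \eqref{eq:dL} gives $F(a,b')<F(a,b)=m$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:2d}
Under Assumption~\ref{ass}, the set $F(Z)$ is finite, and there is $\Lambda=\Lambda(\Sigma,\eta)$ such that for all $x\in U$
\begin{equation}\label{eq:2d}
\dist(x,Z)\le\Lambda\big(|\alpha_1(x)-\ph|+|\alpha_2(x)-\ph|\big),\qquad\dist(x,Z_{\min})^2\le\Lambda\big(F(x)-m\big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\LL$ has only nondegenerate critical points, and let $x\in Z$. For $y$ near $x$ we have $c_y\in\Circ$ by Lemma~\ref{lem:outside}. Hence $F=\LL\circ z$ near $x$, where the center $z(y)$ of $c_y$ is a $C^2$ function of $y$.

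We check that $Dz(x)$ is invertible. Consider a variation $(\dot a,\dot b)$ of $x$ with $\dot z=0$. The normal velocity of the arc is then a constant, namely the derivative of the radius. This constant is zero because the enclosed area is fixed. The endpoint velocities $\dot a\,\sigma'(a)$ and $\dot b\,\sigma'(b)$ are normal to $c_x$, so $\dot a=\dot b=0$.

As $\nabla F(x)=0$, it follows that $z(x)$ is critical for $\LL$, and that $D^2F(x)=Dz^{T}(D^2\LL)Dz$ is invertible. By \eqref{eq:gradF}, the rows of $D^2F(x)$ are $\nabla\alpha_1$ and $-\nabla\alpha_2$. So $x$ is an isolated point of $Z$, and the first inequality in \eqref{eq:2d} holds near $x$. If $x\in Z_{\min}$, then $D^2F(x)$ is positive definite, and the second inequality holds near $x$. By \eqref{eq:boundary}, the right-hand sides in \eqref{eq:2d} are continuous and positive on $\overline U\setminus Z$ and $\overline U\setminus Z_{\min}$ respectively. Since $\overline U$ is compact modulo translation, the proposition follows.

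Now let $\Sigma$ be a circle of radius $R$. Then $F$, $\theta$ and $\alpha_1=\alpha_2$ are functions of the single variable $\beta=\beta_1=\beta_2=(b-a)/(2R)$. The same reasoning applies in this variable, provided that $\frac{d}{d\beta}(\theta-\beta)\ne0$ on $Z$. The function $\theta(\beta)$ solves $H(\beta,\theta)=\eta/R^2$, where
\[
H(\beta,\theta)=\frac{\sin^2\beta}{\sin^2\theta}(\theta-\sin\theta\cos\theta)-(\beta-\sin\beta\cos\beta).
\]
Suppose that $\theta=\beta+\ph$ and $\theta'=1$ at some $\beta$, which then lies in $(0,\ph)$. By the chain rule, the derivative of
\[
H(\beta,\beta+\ph)=(\beta+\ph)\tan^2\beta+(\tan\beta-\beta)
\]
vanishes there. But both summands have positive derivative on $(0,\ph)$.
\end{proof}

\begin{remark}\label{rem:constants}
The constants in Theorems~\ref{thm:loj} and~\ref{thm:stab} and in \eqref{eq:displacement} are explicit in terms of $\eta,\rho,\ell$, the given bounds $\bar L,\bar\phi$, and three numbers attached to the explicit function $F$. These are $\Lambda$, $4\pi\eta-m^2$, and the cardinality of $F(Z)$. The best $\Lambda$ is the supremum of two explicit quotients on $U$. As in \cite[Section 3.2]{MNPR}, compactness is used only in this two-dimensional problem.
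\end{remark}

\subsection{Conclusion of the proof}
If $\e(\g)>\e_0$, take $c^*=c_y$ for any $y\in Z$. The left-hand sides in \eqref{eq:loj} are then bounded in terms of $\Sigma,\eta,\bar L$, and there is nothing to prove.

If $\e=\e(\g)\le\e_0$, let $x$ be given by Proposition~\ref{prop:reduction}. By Proposition~\ref{prop:2d} there is $y\in Z$ with $|x-y|\le C\e$. Put $c^*=c_y$, reversed if $\g$ was reversed. Since $x\mapsto c_x$ is Lipschitz, $\|\g-c_y\|_{C^1([0,1])}\le C\e$. This is the first estimate, because $\sqrt{\pi\eta}\le L(\g)\le\bar L$.

For the second estimate, we use Lemma~\ref{lem:dido} with $S(\g)=S(c_x)$, and the fact that $\nabla F$ is Lipschitz and vanishes at $y$. They give
\[
0\le L(\g)^2-F(x)^2\le2\|\g'-c_x'\|_{L^2}^2\le C\e^2,\qquad|F(x)-F(y)|\le C|x-y|^2\le C\e^2 .
\]
Together with \eqref{eq:Llower}, these yield $|L(\g)-L(c^*)|\le C\e^2$. \qed

\section{Convergence of the gradient flow}

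\subsection{Known estimates for the flow}
Write $V=\kappa-\bar\kappa$, $L(t)=L(\g_t)$ and $\e(t)=\e(\g_t)=\|V\|_{L^2(ds)}$. Along \eqref{eq:flow} the length element satisfies $\partial_t\,ds=-\kappa V\,ds$, so $L'=-\e^2$.

For higher derivatives we quote the following result from \cite[Section 7]{MB15}; see also \cite[Theorem 2.11]{MB18}. \emph{Let $\Sigma$ be smooth, and consider a global solution of \eqref{eq:flow} for which $|\bar\kappa|$ is bounded and the length is bounded away from zero. Then every derivative of $\tilde\g$ is bounded on $[0,1]\times[1,\infty)$.} By \eqref{eq:Llower}, the solutions in Theorem~\ref{thm:flow} satisfy both conditions.

\begin{remark}\label{rem:smooth}
Bounds of all orders cannot be expected when $\Sigma$ is only $C^2$. Differentiating the boundary condition in time gives $\partial_s\kappa=\pm\kappa_\Sigma V$ at the endpoints. Such bounds would therefore force $\kappa_\Sigma$ to be smooth along the path of a moving endpoint.
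\end{remark}

\subsection{Proof of Theorem~\ref{thm:flow}}
The argument is the usual one, as in \cite{Simon,MNPR}. Let $L_\infty=\lim_{t\to\infty}L(t)$, and let $N$ be the cardinality of $F(Z)$. The proof of Theorem~\ref{thm:loj} shows that
\begin{equation}\label{eq:lojflow}
\dist(L(t),F(Z))\le C_1\e(t)^2 .
\end{equation}
We have $\e=0$ at almost every time with $L(t)\in F(Z)$, and $\e=-L'/\e$ at the times with $L(t)\notin F(Z)$. The substitution $\lambda=L(t)$ gives, for every $t_0\ge0$,
\begin{equation}\label{eq:length}
\int_{t_0}^\infty\e\,dt\le\sqrt{C_1}\sum_{v\in F(Z)}\int_{L_\infty}^{L(t_0)}\frac{d\lambda}{|\lambda-v|^{1/2}}\le N\sqrt{8C_1}\,\big(L(t_0)-L_\infty\big)^{1/2}.
\end{equation}

Next we pass to constant speed, as in \cite{RS}. Let $s$ be the arclength from the initial point and $\tau$ the unit tangent. Differentiating the identity $\g_t=\tilde\g_t(s/L)$ in time gives
\[
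\partial_t\tilde\g_t(p)=V\nu+\Big(pL'+\int_0^{pL}\kappa V\,ds\Big)\tau .
\]
Since $\int|\kappa V|\,ds\le\e^2+\bar\phi L^{-1/2}\e$, we obtain $\|\partial_t\tilde\g_t\|_{L^2}\le(1+\bar\phi)L^{-1/2}\e+2\e^2$. Now \eqref{eq:Llower}, \eqref{eq:length} and $L'=-\e^2$ imply
\begin{equation}\label{eq:length2}
\int_{t_0}^\infty\|\partial_t\tilde\g_t\|_{L^2}\,dt\le C\big(L(t_0)-L_\infty\big)^{1/2}.
\end{equation}
So $\tilde\g_t$ converges in $L^2$.

By \eqref{eq:length}, $\e(t_j)\to0$ along some sequence $t_j\to\infty$. The arcs $c_y$, $y\in Z$, and their reversals form a compact family. By Theorem~\ref{thm:loj}, the limit is one of these arcs $c^*$, and $L_\infty=L(c^*)\in F(Z)$. Taking $t_0=0$ in \eqref{eq:length} and \eqref{eq:length2} proves \eqref{eq:displacement}.

For large $t$, \eqref{eq:lojflow} reads $L-L_\infty\le-C_1L'$. Thus $L-L_\infty$ decays exponentially, and by \eqref{eq:length2} so does the $L^2$ norm of $u=\tilde\g_t-\tilde c^*$. Then \eqref{eq:exp} follows from the interpolation inequality
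\[
\|u\|_{C^k}\le C_k\|u\|_{L^2}^{q}\|u\|_{C^{k+1}}^{1-q},\qquad q=q(k)\in(0,1).
\]
For $k=0$, the required $C^1$ bound follows from $L(t)\le\bar L$. \qed

\section{Quantitative stability}

In this section $C$ depends only on $\Sigma$ and $\eta$. By Lemma~\ref{lem:min}, the number
\[
\delta_0=\tfrac12(4\pi\eta-m^2)
\]
is positive, and for $y\in Z_{\min}$ the set $E_y:=E_{c_y}$ has area $\eta$ and relative perimeter $m$. The proof will show that $m=I_\Omega(\eta)$.

\subsection{Sets bounded by one curve}
Let $\g$ be a simple rectifiable curve as in Section 2.1. We do not require that $|E_\g|=\eta$. Instead we include any missing area in the deficit, and put
\[
\delta(\g)=L(\g)^2-m^2+4\pi\big(\eta-|E_\g|\big)_+ .
\]

\begin{proposition}\label{prop:one}
We have $\delta(\g)\ge0$. If $\delta(\g)\le\delta_0$, then there is $y\in Z_{\min}$ with
\[
d_H(\partial E_\g,\partial E_y)+|E_\g\sd E_y|\le C\,\delta(\g)^{1/2}.
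\]
\end{proposition}

\begin{proof}
If $\g$ is a loop, then $L(\g)^2\ge4\pi|E_\g|$, so $\delta(\g)\ge2\delta_0$. Otherwise, let $x\in U$ be as in \eqref{eq:green}. Then $S(\g)-S(c_x)=|E_\g|-\eta$, and Lemma~\ref{lem:dido} gives
\begin{equation}\label{eq:split}
\Big(1-\frac{\theta(x)}\pi\Big)\|\g'-c_x'\|_{L^2}^2+\big(F(x)^2-m^2\big)\le\delta(\g).
\end{equation}
Both terms on the left are nonnegative, so $\delta(\g)\ge0$.

Suppose that $\delta(\g)\le\delta_0$. Then $\eta\,h(\theta(x))\le F(x)^2\le4\pi\eta-\delta_0$. As $h(\pi)=4\pi$, this gives $1-\theta(x)/\pi\ge1/C$. Thus the first term in \eqref{eq:split} controls $\|\g-c_x\|_{C^0}^2$. By \eqref{eq:2d}, the second controls $|x-y|^2$ for some $y\in Z_{\min}$. Since $x\mapsto c_x$ is Lipschitz,
\[
\zeta:=\|\g-c_y\|_{C^0}+|x-y|\le C\,\delta(\g)^{1/2}.
\]
By \eqref{eq:green}, $d_H(\partial E_\g,\partial E_y)\le\zeta$.

To estimate the symmetric difference, close up $\g$ by its chord. The chord lies in $\Omega$, so the winding number of the resulting loop about a point of $\Omega^c\setminus\g$ is the value of $\mathbf 1_{E_\g}$ at that point. The same holds for $c_y$. During the linear homotopy between the two loops, the chords stay in $\Omega$ by convexity, and the curves stay within distance $\zeta$ of $c_y$. Hence $E_\g\sd E_y$ lies in the closed $\zeta$-neighborhood of $c_y$, whose area is at most $2m\zeta+\pi\zeta^2$.
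\end{proof}

\subsection{Sets bounded by finitely many curves}
We call $E$ \emph{elementary} if it is nonempty and $E=\{u>t\}\cap\Omega^c$, where $u\in C_c^\infty(\R^2)$ and $t>0$ is a regular value of both $u$ and $u|_\Sigma$. For such a set, put
\[
\delta(E)=P(E;\Omega^c)^2-m^2+4\pi(\eta-|E|)_+ .
\]

\begin{proposition}\label{prop:many}
If $E$ is elementary, then $\delta(E)\ge0$. If also $\delta(E)\le\delta_0$, then $|E\sd E_y|^2\le C\delta(E)$ for some $y\in Z_{\min}$.
\end{proposition}

\begin{proof}
The relative boundary of $E$ consists of finitely many disjoint simple curves $\g_1,\g_2,\dots$, each of them closed or with endpoints on $\Sigma$. Order them so that their lengths satisfy $L_1\ge L_2\ge\cdots$, and let $T=\sum_{j\ge2}L_j$.

Off these curves, $\mathbf 1_E\equiv\sum_j\mathbf 1_{E_{\g_j}}\pmod 2$ in $\Omega^c$. Indeed, both sides vanish near infinity, and both change parity exactly across the curves. By \eqref{eq:halfplane},
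\[
2\pi|E\sd E_{\g_1}|\le2\pi\sum_{j\ge2}|E_{\g_j}|\le\sum_{j\ge2}L_j^2\le\min\{L_1T,\ T^2\}.
\]
In particular, $4\pi(\eta-|E_{\g_1}|)_+\le4\pi(\eta-|E|)_++2L_1T$. Since $P(E;\Omega^c)^2=L_1^2+2L_1T+T^2$, we conclude that
\[
\delta(E)\ge\delta(\g_1)+T^2\ge\delta(\g_1)+2\pi|E\sd E_{\g_1}| .
\]
Both assertions now follow from Proposition~\ref{prop:one}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
Let $E\subset\Omega^c$ have area $\eta$ and relative perimeter $P<\infty$. We first approximate $E$ by elementary sets. Smooth functions are strictly dense in $BV(\Omega^c)$ \cite[Theorem 3.9]{AFP}, and restrictions of functions in $C_c^\infty(\R^2)$ are dense in $W^{1,1}(\Omega^c)$. So there are $u_k\in C_c^\infty(\R^2)$ with $u_k\to\mathbf 1_E$ in $L^1(\Omega^c)$ and $\int_{\Omega^c}|\nabla u_k|\to P$. The coarea formula and Fatou's lemma give
\[
\int_0^1\liminf_{k\to\infty}P(\{u_k>t\};\Omega^c)\,dt\le P .
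\]
By Sard's theorem, we may choose $t\in(0,1)$ at which the integrand is at most $P$ and which is a regular value of every $u_k$ and $u_k|_\Sigma$. Along a subsequence, the sets $E_k=\{u_k>t\}\cap\Omega^c$ are then elementary, with
\[
|E_k\sd E|\to0,\qquad\limsup_{k\to\infty}\delta(E_k)\le P^2-m^2 .
\]

Proposition~\ref{prop:many} now shows that $P\ge m$. Hence $I_\Omega(\eta)=m$, and $E_y\in\Mins$ for every $y\in Z_{\min}$. If $P^2-m^2<\delta_0$, the same proposition gives
\[
\inf_{y\in Z_{\min}}|E\sd E_y|^2\le C(P^2-m^2)\le4C\sqrt{\pi\eta}\,(P-m).
\]
If $P^2-m^2\ge\delta_0$, then $P-m\ge\sqrt{m^2+\delta_0}-m$, while $|E\sd E_y|\le2\eta$. This proves \eqref{eq:stabL1}.

Finally, suppose that $\partial E\setminus\Omega$ is a simple rectifiable curve $\g$ with endpoints on $\Sigma$. Up to a null set, $E$ is a union of components of $\Omega^c\setminus\g$, so $E=E_\g$. The perimeter measure of a domain bounded by a rectifiable Jordan curve is length measure on that curve \cite{ACMM}. Hence $P=L(\g)$ and $\delta(\g)=P^2-m^2$.

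If $\delta(\g)\le\delta_0$, then \eqref{eq:stabH} follows from Proposition~\ref{prop:one}. Otherwise, fix any $y\in Z_{\min}$. Both $\partial E$ and $\partial E_y$ lie within distance $P/2$ of $\Omega$, so
\[
d_H(\partial E,\partial E_y)^2\le(\ell+P)^2\le2\ell^2+2m^2+2\delta(\g)\le C\delta(\g).
\]
This proves \eqref{eq:stabH}. \qed

\end{document}
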